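\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\Minor}{\operatorname{Minor}}

\title{Totally positive Toeplitz matrices: the equivariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edrei's theorem describes the infinite totally nonnegative Toeplitz matrices by a product formula, whereas Rietsch's theorem gives free coordinates on the finite ones, coming from quantum cohomology. We study the equivariant version of the infinite problem, in which the shift is replaced by a bidiagonal matrix with eigenvalues $-\lambda_1>-\lambda_2>\cdots$. We prove that the limits of the inverted Schubert divisor classes identify the normalised, invertible, totally nonnegative matrices with $\R_{\ge0}^{\N}$ if and only if $\sum 1/\lambda_n<\infty$. In this case product formulas account for only a nowhere dense subset, and finite matrices converge precisely when their parameters do. We deduce two classification theorems. The first describes all triangular $q$-Toeplitz matrices with nonnegative initial minors, which was left open by Gorin. The second describes all nonnegative variation diminishing multipliers for regular Sturm--Liouville expansions and Jacobi series, giving a counterpart on compact intervals to theorems of Schoenberg and Hirschman.
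\end{abstract}

\maketitle

\section{Introduction}

Totally positive Toeplitz matrices have two parametrisation theorems, proved half a century apart. The older one is about infinite matrices and is a product formula. The younger one is about finite matrices and provides free coordinates. In this article we switch on equivariant parameters and find that, once these grow quickly enough, the infinite matrices obey a theorem of the second kind. We first recall the two theorems, and then state our result together with two classification problems that it settles.

\subsection{The theorems of Edrei and Rietsch}
A matrix is \emph{totally nonnegative} if none of its minors is negative. We write $\Minor^I_J$ for the minor with rows $I$ and columns $J$, and set $[k]=\{1,\dots,k\}$ and $[k]^+=[k-1]\cup\{k+1\}$. By \cite{ASW,Edrei}, the infinite unipotent upper-triangular Toeplitz matrix with first row $(1,c_1,c_2,\dots)$ is totally nonnegative if and only if
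\[
1+c_1x+c_2x^2+\dots=e^{\gamma x}\prod_{i}\frac{1+\beta_ix}{1-\alpha_ix},\qquad \alpha_i,\beta_i,\gamma\ge0,\quad \sum_i(\alpha_i+\beta_i)<\infty .
\]
In size $N\times N$, Rietsch \cite{R03} showed that the corner minors $\Delta_k=\Minor^{[k]}_{[N-k+1,N]}$, for $1\le k<N$, identify the totally nonnegative unipotent Toeplitz matrices with $\R_{\ge0}^{N-1}$. The proof uses Peterson's description of the quantum cohomology of flag varieties, under which the Schubert divisor classes become the functions
\begin{equation}\label{e:Schubert}
\mathfrak S^{s_k}=\Minor^{[k]^+}_{[N-k+1,N]}\big/\Delta_k .
\end{equation}
The two theorems were connected in \cite{R25}, see also \cite{CHR}. In particular, $\mathfrak S^{s_k}$ tends to $1/\alpha_1+\dots+1/\alpha_k$ along a sequence of finite matrices converging uniformly to one with nonzero parameters $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$. These limits are not coordinates. They are constrained by inequalities, and they do not detect $\beta$ or $\gamma$.

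\subsection{Equivariant Toeplitz matrices}
Fix $0<\lambda_1<\lambda_2<\cdots$ and put $\delta_k=\lambda_{k+1}-\lambda_k$. Let $E_\lambda$ be the matrix of size $N\in\N\cup\{\infty\}$ with diagonal entries $-\lambda_i$, entries $1$ just above the diagonal, and zeros elsewhere. We call an upper-triangular matrix $u$ \emph{$\lambda$-Toeplitz} if it commutes with $E_\lambda$, that is, if
\[
u_{i+1,j}-u_{i,j-1}=(\lambda_i-\lambda_j)\,u_{ij}\qquad (i<j).
\]
For equal $\lambda_i$ this would be the Toeplitz condition, and adding a constant to all $\lambda_i$ has no effect on it. The $\lambda_i$ play the role of the equivariant parameters in Peterson's theory \cite{R08,Lam}, although we will not need this. A $\lambda$-Toeplitz matrix $u=u(\mu)$ is determined by its diagonal $\mu=(\mu_n)_n$, which is arbitrary. Its entries are signed divided differences,
\begin{equation}\label{e:u}
u(\mu)_{ij}=\sum_{n=i}^j\frac{\mu_n}{\prod_{l\in[i,j]\setminus\{n\}}(\lambda_l-\lambda_n)} .
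\end{equation}

\begin{defn}
Let $\TT_N=\TT_N^\lambda$ be the set of totally nonnegative $\lambda$-Toeplitz matrices $u(\mu)$ of size $N$ with $\mu_1=1$ and all $\mu_n\neq0$, with the topology of entrywise convergence. For $u\in\TT_N$ and $1\le k<N$ set $r_k(u)=\mu_{k+1}/\mu_k$ and
\[
\ep_k(u)=\max\bigl\{c\ge0\ \bigm|\ \Minor^{[k]}_J(u)\ge c\,\Minor^{[k]^+}_J(u)\text{ for all }J\bigr\}.
\]
\end{defn}

Both functions are unchanged by rescaling $u$, and we use them for positive multiples of elements of $\TT_N$ as well. Taking $J=[k]^+$ shows that $\ep_k$ is finite and that
\begin{equation}\label{e:upper}
r_k(u)\le (1+\delta_k\ep_k(u))^{-1}\le1 .
\end{equation}
We will see that $\ep_k=1/\mathfrak S^{s_k}$ on finite totally positive matrices. For an infinite matrix, $\ep_k(u)$ is by definition the decreasing limit of the $\ep_k(u^{[N]})$, where $u^{[N]}$ is the truncation to size $N$. Here is our main result.

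\begin{theorem}\label{t:main}
If $\sum_n1/\lambda_n<\infty$, then the map
\[
\boldsymbol\ep=(\ep_1,\ep_2,\dots):\TT_\infty\longrightarrow\R_{\ge0}^{\N}
\]
is a homeomorphism. If $\sum_n1/\lambda_n=\infty$, then it is not surjective.
\end{theorem}

\begin{remark}
The parameters are subject to no ordering and no growth condition. The identity matrix has $\boldsymbol\ep=0$. The analogues of Edrei's products are the positive multiples of the sequences
\begin{equation}\label{e:products}
\mu_n=e^{-\gamma\lambda_n}\prod_j\bigl(1+a_j(\lambda_n-\lambda_1)\bigr)^{-1},\qquad \gamma,a_j\ge0,\quad \sum_ja_j<\infty .
\end{equation}
They do give totally nonnegative matrices, since $e^{\gamma E_\lambda}$ and $(s-E_\lambda)^{-1}$ are totally nonnegative for $s>-\lambda_1$. In the summable case, however, they form a nowhere dense subset of $\TT_\infty$, see Corollary~\ref{c:thin}.
\end{remark}

\subsection{$q$-Toeplitz matrices}
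For $\lambda_n=q^{1-n}$ with $0<q<1$, the transposes of our matrices are the lower-triangular $q$-Toeplitz matrices of Gorin \cite{Gorin}. He showed that each boundary point of the $q$-Gelfand--Tsetlin graph gives such a matrix with nonnegative initial minors, and the classification of all matrices with this property was left open there. In our convention the initial minors are the \emph{flag minors} $\Minor^{[k]}_J$. For a nonempty set $Y\subseteq\N$ let $\lambda_Y$ be the subsequence $(\lambda_n)_{n\in Y}$, and put
\[
P_Y(z)=\prod_{x\in\N\setminus Y}(1-z/\lambda_x).
\]

\begin{theorem}\label{t:flag}
Suppose $\sum_n1/\lambda_n<\infty$, and let $\mu$ be a real sequence with nonempty support $Y$. The flag minors of $u(\mu)$ are all nonnegative if and only if
\begin{equation}\label{e:flagform}
\mu_n=C\,P_Y(\lambda_n)\,\nu_n\quad(n\in Y)\qquad\text{for some $C>0$ and } u(\nu)\in\TT^{\lambda_Y}_{|Y|}.
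\end{equation}
Thus these matrices are in bijection with the triples consisting of a nonempty set $Y\subseteq\N$, a constant $C>0$ and a point $\boldsymbol\ep(u(\nu))$ of $\R_{\ge0}^{|Y|-1}$. Such a matrix is totally nonnegative if and only if $Y=\N$ or $Y=[m]$ for some $m$.
\end{theorem}

Gorin's matrices are the ones with $Y$ infinite, $C=1$ and $\boldsymbol\ep=0$.

\subsection{Variation diminishing multipliers}
Write $S(f)$ for the number of sign changes of a real function $f$, disregarding null sets. An operator $T$ is \emph{variation diminishing} if $S(Tf)\le S(f)$ for all $f$. Schoenberg \cite{Schoenberg} showed that the variation diminishing convolutions on the line are given by a product formula. Hirschman \cite{H1,H2} obtained product formulas for the Hankel transform and for a class of singular Sturm--Liouville systems. On a compact interval no such formula can hold, since there are examples of finite rank, such as the de la Vall\'ee Poussin means \cite{PS}.

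Let $\A$ be one of the following operators on $[0,1]$.
\begin{itemize}
\item A regular Sturm--Liouville operator $f\mapsto\rho^{-1}(-(pf')'+Vf)$, with $p,\rho,V$ smooth and $p,\rho>0$ on $[0,1]$, and with separated self-adjoint boundary conditions.
\item The Jacobi operator for a weight $\rho=x^\alpha(1-x)^\beta$ with $\alpha,\beta>-1$, whose eigenfunctions are the Jacobi polynomials.
\end{itemize}
Let $\phi_1,\phi_2,\dots$ be its orthonormal eigenfunctions in $L^2(\rho)$, with eigenvalues $\lambda_1<\lambda_2<\cdots$. These grow like $n^2$. For a bounded sequence $\mu$ define $T_\mu$ by $T_\mu\phi_n=\mu_n\phi_n$.

\begin{theorem}\label{t:VD}
Let $\mu$ be bounded and nonnegative. Then $T_\mu$ is variation diminishing if and only if $u(\mu)$ is totally nonnegative. In particular, the answer depends only on the spectrum of $\A$. Up to positive scalars, the nonnegative variation diminishing multipliers of infinite rank are parametrised by $\R_{\ge0}^\N$, and those of rank $m\geq 1$ by $\R_{\ge0}^{m-1}$.
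\end{theorem}

This covers cosine, sine, Legendre and Gegenbauer series. We do not treat multipliers of mixed sign, nor periodic boundary conditions, for which see \cite{MSW}.

\subsection{Related work}
Positivity properties of the matrices \eqref{e:u} appear in \cite{MW} and, in a probabilistic setting, in \cite{Assiotis}. The functions $\ep_k$ come from geometric crystals \cite{BK}, and were used for infinite periodic matrices by Lam and Pylyavskyy \cite{LP}. The links between Hankel determinants, the Toda lattice and total positivity are well known \cite{Moser,GS}. Our finite parametrisation, Theorem~\ref{t:finite}, is a close relative of results in \cite{R03,AZ,Lam,BFR}. The new ingredients are a comparison principle between matrices of different sizes, Proposition~\ref{p:comparison}, and an estimate that is uniform in the size, Proposition~\ref{p:uniform}. Section~\ref{s:VD} borrows Liouville's proof of Sturm's theorem (see \cite{BH}) and the idea of Bernstein-type bases in Chebyshev spaces.

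\section{Finite $\lambda$-Toeplitz matrices and the Toda lattice}\label{s:finite}

In this section all matrices are finite, and no growth condition on $\lambda$ is needed.

\subsection{A parametrisation theorem for finite matrices}

\begin{theorem}\label{t:finite}
For $N<\infty$ the map $\boldsymbol\ep:\TT_N\to\R_{\ge0}^{N-1}$ is a homeomorphism.
\end{theorem}

An upper-triangular matrix is called \emph{totally positive} if $\Minor^I_J>0$ whenever $I\le J$ componentwise. For a full matrix the term means that all minors are positive. We use two classical criteria, see \cite[Chapter~2]{Pinkus} and \cite{SS}.
\begin{itemize}
\item[(P1)] An upper-triangular matrix with positive flag minors is totally positive.
\item[(P2)] A totally nonnegative upper-triangular matrix with $\Delta_1,\dots,\Delta_N\ne0$ is totally positive. So is a full totally nonnegative matrix whose upper right and lower left corner minors are all nonzero.
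\end{itemize}
Write $\lambda_I=\sum_{i\in I}\lambda_i$ when $I$ is the index set of a minor, and write $I\lessdot J$ if $J$ arises from $I$ by increasing one element by $1$. The Lie algebra action of $E_\lambda$ on $\bigwedge^k\R^N$ has diagonal entries $-\lambda_I$, entries $1$ in the positions $I\lessdot J$, and no others. Hence $e^{tE_\lambda}$ is totally positive for $t>0$. For $u=u(\mu)$ we put
\[
u_t=u\,e^{tE_\lambda}=u\bigl((\mu_ne^{-t\lambda_n})_n\bigr).
\]
By the Cauchy--Binet formula, $u_t$ is totally positive for all $u\in\TT_N$ and $t>0$.

\subsection{Corner minors as tau functions}
We think of $\mu$ as a function of a variable $z$ running through the nodes $\lambda_n$, and define
\[
L_j(g)=\sum_{n\le j}\frac{g(\lambda_n)}{\prod_{l\le j,\,l\ne n}(\lambda_l-\lambda_n)} .
\]
Then $L_j$ kills the polynomials of degree less than $j-1$, and $L_j((-z)^{j-1})=1$. Set $\tau_0=1$ and $\tau_k(t)=\Delta_k(u_t)$, and let $f(t)=(u_t)_{1N}=L_N(e^{-tz}\mu)$.

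\begin{lemma}\label{l:tau}
For any $\mu\in\R^N$ we have
\begin{gather}
\tau_k=(-1)^{\binom k2}\det\bigl(f^{(a+b)}\bigr)_{a,b=0}^{k-1}\qquad(1\le k\le N),\label{e:Hankel}\\
\dot\tau_k^2-\tau_k\ddot\tau_k=\tau_{k-1}\tau_{k+1}\qquad(1\le k<N),\label{e:Toda}\\
\lim_{t\to\infty}e^{t\lambda_{[k]}}\tau_k(t)=C_k:=\frac{\mu_1\cdots\mu_k}{\prod_{n\le k<l\le N}(\lambda_l-\lambda_n)} .\label{e:Ck}
\end{gather}
\end{lemma}

\begin{proof}
Since $\dot u_t=E_\lambda u_t=u_tE_\lambda$, row $i+1$ of $u_t$ is obtained from row $i$ by applying $\partial_t+\lambda_i$, and column $j-1$ from column $j$ by applying $\partial_t+\lambda_j$. Unitriangular row and column operations therefore turn the corner block into the Hankel matrix with its columns reversed. This is \eqref{e:Hankel}, and \eqref{e:Toda} is then the Desnanot--Jacobi identity. Put $\pi_n=\prod_{l\le N,\,l\neq n}(\lambda_l-\lambda_n)$. By Cauchy--Binet,
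\[
\tau_k=(-1)^{\binom k2}\sum_{|I|=k}e^{-t\lambda_I}\prod_{n\in I}\frac{\mu_n}{\pi_n}\prod_{n<l\in I}(\lambda_l-\lambda_n)^2,
\]
and the term $I=[k]$ gives \eqref{e:Ck}.
\end{proof}

\begin{lemma}\label{l:criterion}
Suppose all $\mu_n>0$. Then $u(\mu)$ is totally nonnegative if and only if $\tau_k(t)\ne0$ for all $t>0$ and all $k\le N$.
\end{lemma}

\begin{proof}
We have already seen necessity. For sufficiency, note that $u_t$ has the same eigenvectors as $E_\lambda$. Hence $e^{t\lambda_{[k]}}\Minor^{[k]}_J(u_t)\to\mu_1\cdots\mu_k\,c_J$ as $t\to\infty$, where $(c_J)$ is the left eigenvector of $E_\lambda$ on $\bigwedge^k\R^N$ with eigenvalue $-\lambda_{[k]}$ and $c_{[k]}=1$. The equations $(\lambda_J-\lambda_{[k]})c_J=\sum_{I\lessdot J}c_I$ show inductively that all $c_J>0$. By (P1), $u_t$ is totally positive for large $t$. The set of $t>0$ for which it is totally positive is open, and by (P2) it is closed in $(0,\infty)$. So it is all of $(0,\infty)$, and we let $t\to0$.
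\end{proof}

Now let $u\in\TT_N$. For $t>0$ define
\[
y_k=C_k^{-1}e^{t\lambda_{[k]}}\tau_k,\qquad w_k=\dot y_k/y_k,\qquad b_k=-\dot w_k .
\]
Then $y_0=y_N=1$ and $w_0=w_N=0$. Each $y_k-1$ is a linear combination of decaying exponentials, so $w_k(\infty)=0$ and $y_k(t)=\exp(-\int_t^\infty w_k)$. For $1\le k<N$, equations \eqref{e:Toda} and \eqref{e:Ck} give
\begin{equation}\label{e:b}
b_k=\kappa_k^{(N)}\,r_k(u)\,e^{-\delta_kt}\,\frac{y_{k-1}y_{k+1}}{y_k^2},
\end{equation}
where
\begin{equation}\label{e:kappa}
\kappa_k^{(N)}=\delta_k^2\prod_{n<k}\Bigl(1+\frac{\delta_k}{\lambda_k-\lambda_n}\Bigr)\prod_{l=k+2}^N\Bigl(1+\frac{\delta_k}{\lambda_l-\lambda_{k+1}}\Bigr).
\end{equation}
Thus $w_k$ is positive and strictly decreasing, $y_k\le1$, and
\begin{gather}
\dot b_k=b_k\,(-\delta_k+w_{k-1}+w_{k+1}-2w_k),\label{e:system}\\
\lim_{t\to\infty}\delta_ke^{\delta_kt}w_k(t)=\kappa_k^{(N)}r_k(u).\label{e:infinity}
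\end{gather}
So the diagonal of $u$ is recorded at $t=\infty$. The parameters $\ep_k$ turn out to be recorded at $t=0$.

\begin{lemma}\label{l:eps}
For $u\in\TT_N$, $1\le k<N$ and $t>0$ we have $w_k(t)=\mathfrak S^{s_k}(u_t)=1/\ep_k(u_t)$. Moreover $\ep_k(u)=\lim_{t\to0}1/w_k(t)$, and $\ep_k$ is continuous on $\TT_N$.
\end{lemma}

\begin{proof}
From $\dot u_t=E_\lambda u_t$ we obtain
\begin{equation}\label{e:derivative}
\partial_t\Minor^I_J(u_t)=-\lambda_I\Minor^I_J(u_t)+\sum_{I'\gtrdot I}\Minor^{I'}_J(u_t).
\end{equation}
Taking $I=[k]$ gives $w_k=\mathfrak S^{s_k}(u_t)$. If $J\lessdot J'$, the Desnanot--Jacobi identity reads
\[
\Minor^{[k]}_J\Minor^{[k]^+}_{J'}-\Minor^{[k]^+}_J\Minor^{[k]}_{J'}=\Minor^{[k-1]}_{J\cap J'}\Minor^{[k+1]}_{J\cup J'} .
\]
So the ratio $\Minor^{[k]^+}_J(u_t)/\Minor^{[k]}_J(u_t)$ increases with $J$, and is largest for the last $k$ columns. Hence $w_k(t)=1/\ep_k(u_t)$.

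The inequalities defining $\ep_k$ are preserved under right multiplication by totally nonnegative matrices, and under limits. The first fact gives $\ep_k(u)\le\ep_k(u_t)$, and the second gives $\ep_k(u)\ge\lim_{t\to0}\ep_k(u_t)$.

Finally, \eqref{e:derivative} for $I=[k]^+$ yields $\dot w_k\ge-\delta_kw_k-w_k^2$, that is, $\partial_t(1/w_k)\le1+\delta_k/w_k$. Therefore
\[
0\le\ep_k(u_t)-\ep_k(u)\le t\,\bigl(1+\delta_k\ep_k(u_1)\bigr)\qquad(0<t\le1).
\]
This exhibits $\ep_k$ as a locally uniform limit of the continuous functions $u\mapsto1/\mathfrak S^{s_k}(u_t)$.
\end{proof}

\subsection{A comparison principle}

\begin{prop}\label{p:comparison}
Let $N\le M<\infty$, $u\in\TT_N$ and $\tilde u\in\TT_M$. If $\ep_k(\tilde u)\le\ep_k(u)$ for all $k<N$, then
\[
\kappa_k^{(N)}r_k(u)\le\kappa_k^{(M)}r_k(\tilde u)\qquad\text{for all }k<N .
\]
\end{prop}

\begin{proof}
Mark the functions belonging to $\tilde u$ with a tilde. Fix $\eta>0$ and consider
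\[
d_k(t)=w_k(t+\eta)-\tilde w_k(t)\qquad(0\le k\le N,\ t>0).
\]
We have $d_0=0$ and $d_N=-\tilde w_N\le0$. Each $d_k$ tends to $0$ as $t\to\infty$. For $0<k<N$ it is negative near $t=0$, because $w_k(\eta)<1/\ep_k(u)\le1/\ep_k(\tilde u)$.

Suppose some $d_k$ takes a positive value. Then the supremum over all $k$ and $t$ is attained at a point $(k,t_0)$ with $0<k<N$ and $t_0>0$, and we choose such a point with $k$ minimal. From $\dot d_k(t_0)=0$ we get $b_k(t_0+\eta)=\tilde b_k(t_0)$. Then \eqref{e:system} gives
\[
\ddot d_k(t_0)=\tilde b_k(t_0)\,(2d_k-d_{k-1}-d_{k+1})(t_0)>0,
\]
which is impossible at a maximum. So all $d_k\le0$. We let $\eta\to0$ and apply \eqref{e:infinity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
The map is continuous by Lemma~\ref{l:eps}, and injective by Proposition~\ref{p:comparison} with $M=N$. To see that it is proper, suppose that $\ep_k(u)\le c$ for all $k$. Choose $T$ so large that $\ep_k(e^{TE_\lambda})\ge c$ for all $k$. Then Proposition~\ref{p:comparison} and \eqref{e:upper} give $e^{-\delta_kT}\le r_k(u)\le1$, and these inequalities define a compact subset of $\TT_N$. So $\boldsymbol\ep$ is a homeomorphism onto a closed subset of $\R_{\ge0}^{N-1}$.

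The totally positive elements form a nonempty open subset $U$ of the space $\R_{>0}^{N-1}$ of all ratios $(r_k)$, and $\boldsymbol\ep(U)\subseteq\R_{>0}^{N-1}$. By invariance of domain, $\boldsymbol\ep(U)$ is open. Conversely, suppose $u\in\TT_N$ has all $\ep_k(u)>0$. Then the $w_k$ are bounded on $(0,\infty)$, so $\tau_k(0)>0$ for all $k$, and $u\in U$ by (P2). Hence $\boldsymbol\ep(U)$ is also closed in $\R_{>0}^{N-1}$, and equals $\R_{>0}^{N-1}$. Since the image of $\boldsymbol\ep$ is closed, it is the whole orthant.
\end{proof}

\section{Infinite $\lambda$-Toeplitz matrices and asymptotics}

\subsection{Asymptotics of Schubert classes}
The products \eqref{e:kappa} increase with $N$, and they have a finite limit $\kappa_k$ precisely when $\sum1/\lambda_n<\infty$. Under this hypothesis the finite parametrisation passes to the limit with no loss of information.

\begin{theorem}\label{t:asymptotics}
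Suppose $\sum_n1/\lambda_n<\infty$.
\begin{enumerate}
\item Let $N\le M\le\infty$ with $N$ finite, and let $u\in\TT_M$. If $v\in\TT_N$ is the matrix with $\ep_j(v)=\ep_j(u)$ for all $j<N$, then for $k<N$
\[
1\le\frac{r_k(v)}{r_k(u)}\le\frac{\kappa_k}{\kappa_k^{(N)}}=\prod_{l>N}\Bigl(1+\frac{\delta_k}{\lambda_l-\lambda_{k+1}}\Bigr).
\]
\item Let $u^{(n)}\in\TT_{N_n}$, where $N_n\in\N\cup\{\infty\}$ tends to $\infty$. Then $(u^{(n)})_n$ converges entrywise to an element $u$ of $\TT_\infty$ if and only if $(\ep_k(u^{(n)}))_n$ has a finite limit for every $k$. In that case the limit is $\ep_k(u)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is an equivariant analogue of the limit formula for $\mathfrak S^{s_k}$ in \cite{R25}. Here it is an equivalence, and it requires neither uniform convergence nor a genericity assumption. Part (1) computes an infinite matrix from finitely many of its parameters, with an error that does not depend on the matrix.
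\end{remark}

The main step in the proof is the following estimate.

\begin{prop}\label{p:uniform}
Suppose $\sum_n1/\lambda_n<\infty$. For every $k$ and $\eta>0$ there is an $N_0$ such that
\[
\ep_k(u)\le\ep_k(u^{[N]})\le(1+\eta)\max(\ep_k(u),\eta)
\]
for all finite $N\ge N_0$, all $M$ with $N\le M\le\infty$, and all $u\in\TT_M$.
\end{prop}

\begin{proof}
The first inequality holds by definition. For the second we may assume that $M$ is finite, since the case $M=\infty$ follows by taking a limit. Let $N>k$, and mark the functions belonging to $u^{[N]}$ with a hat. Truncation commutes with $u\mapsto u_t$, so Lemma~\ref{l:eps} shows that $d_j:=w_j-\hat w_j\ge0$ for all $j\le N$. Put
\[
a_N=\log(\kappa_k/\kappa_k^{(N)}),\qquad Z(t)=a_N+2\int_t^\infty d_k,\qquad I(t)=\int_t^\infty w_k .
\]
Since $r_k(u^{[N]})=r_k(u)$, equation \eqref{e:b} gives
\[
\log\frac{b_k}{\hat b_k}=\log\frac{\kappa_k^{(M)}}{\kappa_k^{(N)}}+\int_t^\infty(2d_k-d_{k-1}-d_{k+1})\le Z(t).
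\]
We have $b_k-\hat b_k\le b_k\log(b_k/\hat b_k)$, and $Z$ is decreasing. Hence
\[
d_k(t)=\int_t^\infty(b_k-\hat b_k)\le Z(t)\,w_k(t).
\]
It follows that $-\dot Z\le2w_kZ$. So $Ze^{-2I}$ is increasing, and therefore at most its limit $a_N$. We conclude that
\begin{equation}\label{e:stability}
\hat w_k(t)\ge w_k(t)\,\bigl(1-a_Ne^{2I(t)}\bigr).
\end{equation}

Next we bound $I$ independently of $u$ and $M$. By \eqref{e:b} and \eqref{e:upper},
\[
\ddot I=b_k\le\kappa_ke^{-\delta_kt}e^{2I}.
\]
Fix $T>0$ with $e^2\kappa_k\delta_k^{-2}e^{-\delta_kT}<1$. We claim that $I(T)<1$. Otherwise $I(t_1)=1$ for some $t_1\ge T$. Then $I\le1$ on $[t_1,\infty)$, and integrating twice gives $I(t_1)\le e^2\kappa_k\delta_k^{-2}e^{-\delta_kt_1}<1$, a contradiction.

Since $w_k$ is decreasing, it follows that $I(t)\le1+T/\eta$ whenever $w_k(t)\le1/\eta$. The supremum of $w_k(t)$ over these $t$ is $1/\max(\ep_k(u),\eta)$. So \eqref{e:stability} implies
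\[
\frac1{\ep_k(u^{[N]})}=\sup_{t>0}\hat w_k(t)\ge\frac{1-a_Ne^{2+2T/\eta}}{\max(\ep_k(u),\eta)} ,
\]
provided that the numerator is positive. As $a_N\to0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymptotics}]
(1) We have $\ep_j(v)\le\ep_j(u^{[N]})$ for $j<N$. Proposition~\ref{p:comparison}, applied to these two matrices of size $N$, gives $r_k(u)\le r_k(v)$. If $M$ is finite, the same proposition applied to $v$ and $u$ gives $\kappa_k^{(N)}r_k(v)\le\kappa_k^{(M)}r_k(u)\le\kappa_kr_k(u)$.

If $M=\infty$, fix $\eta>0$. Then $\ep_j(v_\eta)>\ep_j(u)$ for $j<N$, so $\ep_j(v_\eta)\ge\ep_j(u^{[M']})$ for these $j$ and some finite $M'\geq N$. Hence $\kappa_k^{(N)}e^{-\delta_k\eta}r_k(v)\le\kappa_kr_k(u)$, and we let $\eta\to0$.

(2) Suppose $u^{(n)}\to u\in\TT_\infty$. For fixed $N$ we have $\ep_k((u^{(n)})^{[N]})\to\ep_k(u^{[N]})$ by Lemma~\ref{l:eps}. Given $\eta>0$ and $N\ge N_0$, Proposition~\ref{p:uniform} therefore yields
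\[
\limsup_n\ep_k(u^{(n)})\le\ep_k(u^{[N]})\le(1+\eta)\max\bigl(\liminf_n\ep_k(u^{(n)}),\eta\bigr).
\]
Letting $N\to\infty$ and then $\eta\to0$ shows that $\ep_k(u^{(n)})\to\ep_k(u)$.

Conversely, suppose that all parameters converge. Fix $k<N$, and let $v^{(n)}\in\TT_N$ share its parameters with $u^{(n)}$. By Theorem~\ref{t:finite} the sequence $\log r_k(v^{(n)})$ converges, and by (1) it differs from $\log r_k(u^{(n)})$ by at most $\log(\kappa_k/\kappa_k^{(N)})$. Since $N$ is arbitrary, $\log r_k(u^{(n)})$ is a Cauchy sequence. Thus $u^{(n)}$ converges entrywise to a $\lambda$-Toeplitz matrix with positive diagonal, and this matrix is totally nonnegative.
\end{proof}

\subsection{The infinite parametrisation theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $\sum1/\lambda_n<\infty$. By Theorem~\ref{t:asymptotics}(1) the parameters of $u\in\TT_\infty$ determine every $r_k(u)$, so $\boldsymbol\ep$ is injective. Given $(e_k)\in\R_{\ge0}^\N$, let $v^{(N)}\in\TT_N$ have parameters $e_1,\dots,e_{N-1}$. By Theorem~\ref{t:asymptotics}(2) the $v^{(N)}$ converge to an element of $\TT_\infty$ with parameters $(e_k)$, so $\boldsymbol\ep$ is surjective. The same statement with all $N_n=\infty$ shows that $\boldsymbol\ep$ and its inverse are continuous, both spaces being metrisable.

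Now suppose $\sum1/\lambda_n=\infty$, and that some $u\in\TT_\infty$ has $\ep_1,\ep_2,\ep_3\ge4/\delta_2$. For every truncation of size $N\ge4$ we then have $w_1,w_2,w_3\le\delta_2/4$. By \eqref{e:system}, $\dot b_2\le-\delta_2b_2/2$. Integrating this twice from $\infty$ gives $\int_0^\infty w_2\le 2\delta_2^{-1}\sup w_2\le1/2$, so that $y_2\ge e^{-1/2}$. Then \eqref{e:b} implies
\[
\delta_2/4\ge\int_0^\infty b_1\ge e^{-1/2}\delta_1^{-1}\kappa_1^{(N)}r_1(u).
\]
This is impossible, because $\kappa_1^{(N)}\to\infty$.
\end{proof}

\begin{cor}\label{c:thin}
If $\sum1/\lambda_n<\infty$, then the normalised products \eqref{e:products} form a nowhere dense subset of $\TT_\infty$.
\end{cor}

\begin{proof}
For such a product $\log\mu_n$ is a convex function of $\lambda_n$, so $r_k\ge r_1^{\delta_k/\delta_1}$ for all $k$. These inequalities define a closed set. Any nonempty open subset of $\R_{\ge0}^\N$ contains, for some $k\ge2$, a ray on which $\ep_k\to\infty$ while the other coordinates are fixed. Along this ray $r_k\to0$ by \eqref{e:upper}, whereas $r_1$ stays bounded below by Theorem~\ref{t:asymptotics}(1) with $N=2$. So the closed set has empty interior.
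\end{proof}

\subsection{Matrices with nonnegative flag minors}

\begin{proof}[Proof of Theorem~\ref{t:flag}]
With $p_i(z)=\prod_{l<i}(\lambda_l-z)$, formula \eqref{e:u} says that $u(\mu)_{ij}=L_j(p_i\mu)$ for all $i$ and $j$. Consequently
\begin{equation}\label{e:flagL}
\Minor^{[k]}_J(u(\mu))=\det\bigl(L_j((-z)^{i-1}\mu)\bigr)_{i\in[k],\,j\in J}.
\end{equation}
Let $L'_j$ be the functionals for the sequence of nodes with $\lambda_x$ deleted, and let $L'_0=0$. Directly from the definition,
\begin{equation}\label{e:insert}
L_j\bigl((\lambda_x-z)g\bigr)=\begin{cases}(\lambda_x-\lambda_j)L'_j(g)+L'_{j-1}(g)&\text{if }j<x,\\ L'_{j-1}(g)&\text{if }j\ge x.\end{cases}
\end{equation}
Thus, if we insert the node $\lambda_x$ and multiply the diagonal by $\lambda_x-z$, the matrix in \eqref{e:flagL} is multiplied on the right by a nonnegative bidiagonal matrix. This operation preserves nonnegativity of flag minors.

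Suppose $\mu$ has the form \eqref{e:flagform}. Start from the restriction of $\nu$ to $Y\cap[N]$ and insert the nodes indexed by $[N]\setminus Y$. We find that $\nu\prod_{x\in[N]\setminus Y}(1-z/\lambda_x)$ gives an $N\times N$ matrix with nonnegative flag minors. Letting $N\to\infty$ proves the same for $u(\mu)$. If $Y=[m]$, then \eqref{e:insert} also shows that the first $m$ rows of this $N\times N$ matrix are $u(\nu)$ times a product of nonnegative bidiagonal matrices, while the other rows vanish. So $u(\mu)$ is then totally nonnegative.

Conversely, suppose $u(\mu)$ has nonnegative flag minors. Take $N$ with $m=|Y\cap[N]|\ge1$, and let $\tau_k$ be the tau functions of $u(\mu)^{[N]}$. For $k\le m$ the first $k$ rows of this truncation are linearly independent, because a nonzero polynomial of degree less than $k$ cannot vanish at $m$ nodes. By Cauchy--Binet and total positivity of $e^{tE_\lambda}$, it follows that $\tau_k(t)>0$ for $k\le m$ and $t>0$. Define
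\begin{equation}\label{e:nuN}
\nu^{(N)}=\mu\Big/\prod_{x\in[N]\setminus Y}(\lambda_x-z)\qquad\text{on the nodes indexed by }Y\cap[N].
\end{equation}
The function $f$ of Lemma~\ref{l:tau} is the same for $\nu^{(N)}$ on these $m$ nodes as for $\mu$ on the first $N$ nodes. By \eqref{e:Hankel}, so are $\tau_1,\dots,\tau_m$. Now \eqref{e:Ck} shows that $\nu^{(N)}$ is positive, and Lemma~\ref{l:criterion} shows that $u(\nu^{(N)})$ is totally nonnegative. Positive multiples of the $\nu^{(N)}$ converge on $Y$ to $\mu/P_Y$, which has no zeros. This proves \eqref{e:flagform}.

The parametrisation follows from Theorems~\ref{t:main} and~\ref{t:finite} applied to the nodes $\lambda_Y$. Finally, if $u(\mu)$ is totally nonnegative then $\mu_k\ge\mu_{k+1}\ge0$ for all $k$, so $Y$ is an initial segment of $\N$.
\end{proof}

\section{Variation diminishing multipliers}\label{s:VD}

\subsection{Sturm--Liouville expansions}
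Let $\A$ be as in Theorem~\ref{t:VD}. We subtract $\lambda_1$ from $\A$ and divide all functions by $\phi_1$, which has no zeros in $(0,1)$. This changes neither sign changes nor the matrices $u(\mu)$, and it changes the functions $P_{[N]}(\lambda_n)$ only by positive constants. We may therefore assume that $\lambda_1=0$, that $\phi_1$ is constant, and that $\A f=-\rho^{-1}(pf')'$ with $p,\rho>0$ on $(0,1)$. Let $V_N$ be the span of $\phi_1,\dots,\phi_N$. We need the following classical facts.
\begin{itemize}
\item[(S1)] Each $\phi_n$ is continuous on $[0,1]$ and nonzero at both ends, and $p\phi_n'$ tends to $0$ at both ends.
\item[(S2)] The function $\phi_n$ has $n-1$ sign changes, and a nonzero element of $V_N$ has at most $N-1$ zeros in $(0,1)$.
\item[(S3)] There is an entire function $W$ of order $1/2$, whose zeros are simple and are exactly the $\lambda_n$, such that $\phi_n(0)\phi_n(1)W'(\lambda_n)$ does not depend on $n$.
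\end{itemize}
For regular operators (S2) is Sturm's theorem \cite{BH}. In (S3) one takes for $W$ the Wronskian of the two solutions satisfying the left and the right boundary condition, and computes the residues of the Green's function. For Jacobi polynomials (S3) follows from the norms and end values in \cite[Chapter~IV]{Szego}, with $W(\xi(\xi+s))=1/(\Gamma(-\xi)\Gamma(\xi+s))$ and $s=\alpha+\beta+1$.

Fix $N$, and let $\pi_n=\prod_{l\le N,\,l\neq n}(\lambda_l-\lambda_n)$ as before. Hadamard's factorisation of $W$ turns (S3) into
\begin{equation}\label{e:norming}
\frac1{\phi_n(0)\phi_n(1)\pi_n}=c_N\,P_{[N]}(\lambda_n)\qquad(n\le N),
\end{equation}
with a constant $c_N$ that is positive, as one sees by taking $n=1$.

For $0\ne f\in V_N$ define the \emph{order} $o_0(f)$ as the least $a\ge0$ with $(\A^af)(0)\neq0$. It is finite by (S1). Define $o_1(f)$ in the same way at $x=1$.

\begin{lemma}\label{l:order}
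Let $0\ne f\in V_N$.
\begin{enumerate}
\item The number of zeros of $f$ in $(0,1)$ is at most $N-1-o_0(f)-o_1(f)$.
\item There are positive functions $\psi_0,\psi_1,\dots$ on $(0,1)$, independent of $f$, with $\psi_{a+1}=o(\psi_a)$ as $x\to0$, such that $f\sim((-\A)^af)(0)\,\psi_a$ as $x\to 0$ for $a=o_0(f)$. The analogous statement holds at $x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $f$ is not constant, and then no $\A^af$ is zero. If $g\in V_N$ has $s\geq 1$ zeros in $[0,1]$, then $pg'$ has at least $s-1$ zeros in $(0,1)$ and vanishes at both ends. So $\A g$ has at least $s$ zeros in $(0,1)$, by Rolle's theorem. Apply this $\max(o_0(f),o_1(f))$ times, and use (S2).

(2) Put $(Gg)(x)=\int_0^xp(y)^{-1}\int_0^yg\rho\,dy'\,dy$, so that $f=f(0)+G(-\A f)$ by (S1). Taking $f=\phi_2$ shows that $G1$ is finite. Set $\psi_a=G^a1$. These functions are nondecreasing, so $\psi_{a+1}\le\psi_1\psi_a$, and $\psi_1\to 0$ as $x\to0$. The asymptotic formula follows by induction on $a$.
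\end{proof}

\subsection{A Bernstein basis}
By \eqref{e:norming} the numbers $\omega_n=\phi_n(0)/(\phi_n(1)\pi_n)$, for $n\le N$, are positive. Let $Q_0,\dots,Q_{N-1}$ be the orthonormal polynomials for the measure with mass $\omega_n$ at $\lambda_n$, chosen with positive leading coefficients in the variable $-z$. Define
\[
h=\sum_{n\le N}\frac{\phi_n}{\phi_n(1)\pi_n},\qquad B_i=Q_{i-1}(\A)\,h\quad(1\le i\le N).
\]
For any function $g$ on the nodes,
\begin{equation}\label{e:ends}
(g(\A)h)(0)=\sum_{n\le N}\omega_ng(\lambda_n),\qquad (g(\A)h)(1)=L_N(g).
\end{equation}
Hence $o_0(B_i)=i-1$ and $o_1(B_i)=N-i$, and $B_i$ is positive near $0$ by Lemma~\ref{l:order}(2). By the three-term recurrence, $-\A$ acts in the basis $B_1,\dots,B_N$ of $V_N$ by a symmetric tridiagonal matrix $H$ with positive entries next to the diagonal. For $\nu\in\R^N$ the multiplier $T_\nu$ acts on $V_N$ by the symmetric matrix $H_\nu$ with entries $\sum_n\omega_n\nu_nQ_{i-1}(\lambda_n)Q_{j-1}(\lambda_n)$.

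\begin{lemma}\label{l:B}
The kernel $(i,x)\mapsto B_i(x)$ on $[N]\times(0,1)$ is totally positive.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:order}(1), a nonzero linear combination of $B_i,\dots,B_{i+s}$ has at most $s$ zeros in $(0,1)$. So $\det(B_{i+a}(x_b))_{a,b=0}^s$ does not vanish on the connected set $0<x_0<\dots<x_s<1$. Letting $x_0\to0$ and using Lemma~\ref{l:order}(2) shows, by induction on $s$, that it is positive. By Fekete's criterion \cite[Chapter~2]{Pinkus}, positivity of the minors with consecutive rows implies positivity of all minors.
\end{proof}

\begin{lemma}\label{l:H}
If $u(\nu)\in\TT_N$, then $H_\nu$ is totally nonnegative.
\end{lemma}

\begin{proof}
Consider $g_t=e^{tH}H_\nu$. The functional $g\mapsto\sum_n\omega_nQ_{N-1}(\lambda_n)g(\lambda_n)$ kills polynomials of degree less than $N-1$ and is positive on $(-z)^{N-1}$, so it is a positive multiple of $L_N$. Thus $(g_t)_{1N}$ is a positive multiple of $L_N(e^{-tz}\nu)$. Since $\dot g_t=Hg_t=g_tH$ with $H$ tridiagonal, the argument for \eqref{e:Hankel} shows that the upper right corner minors of $g_t$ are positive multiples of the tau functions of $u(\nu)$. By symmetry the same holds in the lower left corner. So all corner minors are positive for $t>0$.

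The action of $H$ on $\bigwedge^k\R^N$ is irreducible with nonnegative off-diagonal entries, so its top eigenvector $v$ can be taken positive. As $t\to\infty$, the matrix of $k\times k$ minors of $e^{t\lambda_{[k]}/k}g_t$ tends to a positive multiple of $vv^T$. Hence $g_t$ is totally positive for large $t$. We conclude by (P2), exactly as in Lemma~\ref{l:criterion}.
\end{proof}

\subsection{The classification of multipliers}
We recall some standard facts from \cite{GK,Karlin}. Totally nonnegative matrices and kernels are variation diminishing. For $0\ne c\in\R^N$ let $S^-(c)$ and $S^+(c)$ be the least and the greatest number of sign changes obtainable by giving signs to the zero entries. Then $S^+(gc)\le S^-(c)$ for a totally positive matrix $g$, such as $e^{tH}$ with $t>0$. The eigenvector of $H$ with eigenvalue $-\lambda_n$ has $S^+=n-1$. The condition $S^+(c)<k$ is open, so Lemma~\ref{l:B} implies the following.
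\begin{itemize}
\item[($*$)] If $f=\sum c_iB_i$ with $S^+(c)<k$, then all functions in some neighbourhood of $f$ in $V_N$ have fewer than $k$ sign changes.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:VD}]
We may assume that $\mu\ne0$. The dual orthogonality relations for the $Q_i$ give $\sum_iQ_{i-1}(\lambda_n)B_i=\phi_n/\phi_n(0)$. Together with \eqref{e:norming} this yields
\begin{equation}\label{e:kernel}
\sum_{i,j}B_i(x)\,(H_\nu)_{ij}\,B_j(y)=c_N\sum_{n\le N}P_{[N]}(\lambda_n)\,\nu_n\,\phi_n(x)\phi_n(y).
\end{equation}
By Lemmas~\ref{l:B} and~\ref{l:H}, the multiplier $P_{[N]}\nu$ is therefore variation diminishing whenever $u(\nu)\in\TT_N$.

Suppose $u(\mu)$ is totally nonnegative. If $\mu$ has finite support, then by Theorem~\ref{t:flag} it is a positive multiple of such a multiplier. Otherwise $T_\mu$ is the strong limit of the variation diminishing operators $T_{P_{[N]}\mu}$, because $P_{[N]}(\lambda_n)$ lies in $[0,1]$ and tends to $1$. As $S$ is lower semicontinuous on $L^2(\rho)$, the operator $T_\mu$ is variation diminishing in both cases.

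Conversely, suppose $T_\mu$ is variation diminishing. If $\mu_n=0\neq\mu_l$ with $n<l$, then by ($*$) the function $\phi_n+s\phi_l$ has at most $n-1$ sign changes for small $s\ne0$, while its image has $l-1$. So the support $Y$ of $\mu$ is an initial segment of $\N$.

Fix $N$, put $m=|Y\cap[N]|$, and let $\tau_k$ be the tau functions of $u(\mu)^{[N]}$. We claim that $\tau_k(t)\ne0$ for $k\le m$ and $t>0$. If $\tau_k(t)=0$, then by \eqref{e:Hankel} there is a nonzero polynomial $g$ of degree less than $k$ such that
\begin{equation}\label{e:null}
L_N(z^ag\,e^{-tz}\mu)=0\qquad(0\le a<k).
\end{equation}
The function $g(\A)h$ lies in the span of $B_1,\dots,B_k$, so its coefficient vector has $S^-<k$. Hence ($*$) applies to $f=e^{-t\A}g(\A)h$. Since $T_\mu$ maps $V_N$ onto $V_m$, all functions near $F=T_\mu f$ in $V_m$ have fewer than $k$ sign changes.

Now $F\neq0$ because $k\le m$, and $o_1(F)\ge k$ by \eqref{e:ends} and \eqref{e:null}. The Bernstein basis of $V_m$ contains a function of each order $a<m$ at $x=1$. We add to $F$, one after the other, sufficiently small multiples of the functions of orders $k-1,k-2,\dots,0$, with alternating signs. By Lemma~\ref{l:order}(2) each step creates a new sign change near $x=1$ and keeps the earlier ones. This produces functions arbitrarily close to $F$ with at least $k$ sign changes, a contradiction. The claim is proved.

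The sequence $\nu^{(N)}$ of \eqref{e:nuN} is positive and has tau functions $\tau_1,\dots,\tau_m$. By Lemma~\ref{l:criterion}, $u(\nu^{(N)})$ is totally nonnegative. Letting $N\to\infty$ shows that $\mu$ has the form \eqref{e:flagform} with $Y$ an initial segment. So $u(\mu)$ is totally nonnegative by Theorem~\ref{t:flag}, which also provides the parametrisation.
\end{proof}

\begin{remark}
The multiplier of rank $m$ with $\boldsymbol\ep=0$ is $P_{[m]}$. For cosine series it is a de la Vall\'ee Poussin mean \cite{PS}, and for Legendre series it is a Bernstein--Durrmeyer operator \cite{Derriennic}. By \eqref{e:flagform} and \eqref{e:upper}, every nonnegative variation diminishing multiplier of rank at most $m$ with $\mu_1=1$ satisfies $\mu_n\le P_{[m]}(\lambda_n)$ for all $n$. Among such multipliers, these classical operators are therefore the closest to the identity in every eigenvalue at once.
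\end{remark}

\end{document}
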